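\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gev}{{\bf g}_{\rm even}}
\newcommand{\Cch}{{\cal C}_{\rm ch}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Psc}{\Phi_{\rm sc}}
\newcommand{\Ptop}{\Phi_{\rm top}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}

\title{BRST cohomology of chiral vertices\\ and of the sum of several pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum of two pure spinors gives the leading term of the BRST operator on chiral massless vertices in $AdS_5\times S^5$. We compute the cohomology of the whole operator on these vertices, at every ghost number. It consists of the polynomials of a twelve-dimensional pure spinor and of one free massless field for each ghost number $q\geq 2$. We also find the zero mode cohomology of the sum of any number of pure spinors.
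\end{abstract}

\tableofcontents

\section{Introduction}
The pure spinor formalism describes linearized supergravity as the cohomology of a BRST operator $Q$. In $AdS_5\times S^5$ this cohomology is only partly understood; see \cite{FM} for a recent account.

A natural sector to study is that of the {\em chiral} vertices \cite{M11}, which depend on half of the fermionic coordinates. On them the leading term of $Q$ is
\begin{equation}\label{Q0}
Q^{(0)}=(\lambda_L^\alpha+\lambda_R^\alpha){\partial\over\partial\theta^\alpha}
\end{equation}
with two pure spinors $\lambda_L,\lambda_R$. Following a suggestion of Berkovits, Mikhailov and Xu \cite{MX} found $H(Q^{(0)})$, partly by computer algebra. It gives the first page of a spectral sequence converging to the chiral cohomology. They followed a class of order $\lambda^2\theta^2$ through the next pages, where it leads to the Laplace equation. Mikhailov, Schwarz and Xu \cite{MSX} then described the multiplication in $H(Q^{(0)})$. They also wrote the first differential in flat space, up to two coefficients, but did not compute its cohomology.

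Here we complete the spectral sequence, in $AdS_5\times S^5$ and in flat space, and we extend the zero mode calculation. The main points are these:
\begin{enumerate}
\item The differential $d_1$ has no term involving the five-form flux. Apart from one scalar, the first page is a sum of conformally invariant complexes.
\item The only nonzero higher differential is the Laplacian noticed in \cite{MX}.
\item The chiral cohomology at ghost number $q$ is the sum of two representations of the ten-dimensional conformal algebra. One is finite-dimensional. The other, present for $q\geq2$, is a free massless field with $q-2$ spinor indices (Theorem \ref{th:chiral}).
\item For three pure spinors the zero mode cohomology stops at $\theta^2$, and we give it in closed form. For four or more it stops at $\theta^0$ (Theorem \ref{th:k}).
\end{enumerate}
As in \cite{FM}, vertices are formal Taylor series at a point of the complexified space-time. We do not compute the cohomology of the non-chiral complex.

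Several of our tools are borrowed. Sheaf cohomology was applied to a single pure spinor in \cite{MS}. The complexes which we find on the first page are those of the Penrose transform \cite{BE}; for its pure spinor form see \cite{Inoue,BC}, and for the six-dimensional analogue of Section \ref{sec:E2} see \cite{MRT,SW}. A hidden ten-dimensional conformal symmetry of supergravity correlators in $AdS_5\times S^5$ was found in \cite{CT}.

\section{Chiral vertices in $AdS_5\times S^5$}
We first put the complex of \cite{M11,MX} in matrix form.

\subsection{Matrix notations for $psl(4|4)$}
For a $4\times4$ matrix $u$ let $u^\dagger=\omega^{-1}u^T\omega$ be its symplectic adjoint, and let $u_0$ be its traceless part. The even subalgebra is $\gev=sl(4)\oplus sl(4)={\bf g}_{\bar0}\oplus{\bf g}_{\bar2}$, where $\dagger$ acts as $-1$ on ${\bf g}_{\bar0}$ and as $+1$ on ${\bf g}_{\bar2}$. The stabilizer of a point is $G_0=Sp(2)\times Sp(2)$. The tangent space is $V={\bf g}_{\bar2}$, with basis $t_m$ and with the metric given by the supertrace.

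The space $S$ of Weyl spinors is the space of $4\times4$ matrices, and \cite{RS,MX}
\begin{equation}\label{Gamma}
(u\Gamma^m v)\,t_m={1\over2}\left(uv^\dagger+vu^\dagger\,,\;u^\dagger v+v^\dagger u\right)_0
\end{equation}
Thus $\lambda$ is pure when $\lambda\lambda^\dagger=\lambda^\dagger\lambda$ is a multiple of the unit matrix. We abbreviate:
\begin{equation}
\sigma=\lambda_L+\lambda_R\,,\qquad \xi=\lambda_L-\lambda_R\,,\qquad \Phi^m=(\xi\Gamma^m\theta)
\end{equation}

\subsection{The chiral complex}
Write the group element as
\begin{equation}
g=\begin{pmatrix}1&\theta\\0&1\end{pmatrix}
\begin{pmatrix}h_1&0\\0&h_2\end{pmatrix}
\begin{pmatrix}1&0\\\theta_-&1\end{pmatrix}
\end{equation}
The BRST operator is the left shift by $\left(\begin{smallmatrix}0&\sigma\\ \xi^\dagger&0\end{smallmatrix}\right)$. Multiplying the matrices, we find the odd derivation with $Q\lambda_L=Q\lambda_R=0$ and
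\begin{equation}\label{Q}
\begin{aligned}
Q\theta&=\sigma+\theta\xi^\dagger\theta\,,&\qquad Q\theta_-&=h_2^{-1}\xi^\dagger h_1\,,\\
Qh_1&=(\theta\xi^\dagger)_0\,h_1\,,&\qquad Qh_2&=(\xi^\dagger\theta)_0\,h_2
\end{aligned}
\end{equation}
An element $(k_1,k_2)\in G_0$ acts by $h_i\mapsto k_ih_i$, and by $u\mapsto k_1uk_2^{-1}$ for $u=\lambda_L,\lambda_R,\theta$. On $G_0$-invariant functions $Q^2=0$.

\paragraph{Definition.} The chiral complex $\Cch$ consists of the $G_0$-invariant functions which do not depend on $\theta_-$. In the gauge $h=e^x$, $x\in V$, they are polynomials of $\lambda_L,\lambda_R,\theta$ with coefficients in $\C[[x]]$. The ghost number $q$ is the degree in the $\lambda$'s, and $n$ will denote the degree in $\theta$. The algebra $\gev$ acts by right shifts of $h$ and commutes with $Q$. The ansatz $l\mapsto\langle v,e^xl\rangle$ of \cite{MX} is an intertwiner from a representation $L$ of $\gev$ into $\Cch$.

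\subsection{Expansion in powers of $\theta$}
By (\ref{Gamma}) we have $(\theta\xi^\dagger,\xi^\dagger\theta)_0=\Phi^mt_m+(\alpha,\beta)$, where
\begin{equation}
\alpha={1\over2}(\theta\xi^\dagger-\xi\theta^\dagger)\,,\qquad
\beta={1\over2}(\xi^\dagger\theta-\theta^\dagger\xi)
\end{equation}
and $(\alpha,\beta)$ takes values in ${\bf g}_{\bar0}$. The left shift of $h$ by $t_m$ is the Levi-Civita derivative $\nabla_m$. On invariant functions, the shift by $(\alpha,\beta)$ equals the opposite rotation of $\lambda_L,\lambda_R,\theta$. Therefore
\begin{equation}\label{split}
Q=Q^{(0)}+Q^{(1)}\,,\qquad Q^{(1)}=\Phi^m\nabla_m+D
\end{equation}
where the derivation $D$ does not act on $x$:
\begin{equation}\label{D}
\begin{aligned}
D\lambda_{L,R}&=-\alpha\lambda_{L,R}+\lambda_{L,R}\,\beta\\
D\theta&=\theta\xi^\dagger\theta-\alpha\theta-\theta\beta={1\over2}\left(\theta\theta^\dagger\xi+\xi\theta^\dagger\theta\right)
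\end{aligned}
\end{equation}
Since $Q^{(0)}\Phi^m=(\xi\Gamma^m\sigma)=0$ and $Q^2=0$, both terms of $Q^{(1)}$ anticommute with $Q^{(0)}$.

The filtration by $q+n$ is finite at each ghost number. It gives a spectral sequence converging to $H(\Cch)$, with
\begin{equation}\label{SS}
E_1=H(Q^{(0)})\otimes\C[[x]]\,,\qquad d_r:\;[\lambda^q\theta^n]\to[\lambda^{q+1}\theta^{n+2r-1}]
\end{equation}

\section{Cohomology at all ghost numbers}
This section states the results; they are proved in Sections \ref{sec:zero} and \ref{sec:ss}. Representations of $so(10)$ are given by their Dynkin labels. As in \cite{MX}, the components $\lambda^\alpha$ span $S^*=[0,0,0,0,1]$.

\subsection{Table of chiral cohomology}
\paragraph{Cocycles of ghost number one.} Put
\begin{equation}\label{Y}
Y_+=h_1^{-1}\left(\xi+\theta\sigma^\dagger\theta\right)h_2\,,\qquad Y_-=h_2^{-1}\xi^\dagger h_1
\end{equation}
The first is one of the known vertices associated with global symmetries, see \cite{FM}. In $h_1(QY_+)h_2^{-1}$ the terms cubic in $\theta$ cancel. The remaining terms are $(\xi\xi^\dagger+\sigma\sigma^\dagger)\theta-\theta(\xi^\dagger\xi+\sigma^\dagger\sigma)$, which is zero by purity. Also $QY_-=Q^2\theta_-=0$. So the $32$ components of $Y_\pm$ are cocycles.

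\paragraph{Two series of representations of $so(12)$.}
Let $\cP_q$ be the space of polynomials of degree $q$ of a pure spinor of $so(12)$. It is irreducible, with highest weight $[0,0,0,0,0,q]$.

For $s\geq0$ let $\cM_s$ be the space of Taylor series solutions on $AdS_5\times S^5$ of
\begin{equation}\label{massless}
\begin{aligned}
\nabla^m\nabla_m\psi&=0&&\quad(s=0)\\
\Gamma^m_{\beta\alpha_1}\nabla_m\psi^{\alpha_1\ldots\alpha_s}&=0&&\quad(s\geq1)
\end{aligned}
\end{equation}
where $\psi$ takes values in $[0,0,0,s,0]\subset\Sym^sS$. For $s<0$ put $\cM_s=0$. These equations are Weyl covariant when $\psi$ has dimension $4+s/2$, see e.g.\ \cite{Inoue}; for $s=0$ this uses the vanishing of the scalar curvature. Since $AdS_5\times S^5$ is conformally flat, the conformal algebra $so(12)\supset\gev$ acts on $\cM_s$.

\begin{theorem}\label{th:chiral}
For every $q\geq0$ there is an isomorphism of representations of $\gev$:
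\begin{equation}\label{main}
H^q(\Cch)\;\simeq\;\cP_q\;\oplus\;\cM_{q-2}
\end{equation}
The classes in $\cP_q$ are represented by polynomials of $Y_\pm$. The classes in $\cM_{q-2}$ start at order $\lambda^2\theta^2$ for $q=2$, and at order $\lambda^q\theta^4$ for $q\geq3$. In the spectral sequence (\ref{SS}) we have $d_1=\Phi^m\nabla_m$ and $E_3=E_\infty$.
\end{theorem}

The first few ghost numbers are:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & $\dim\cP_q$ & massless field & its leading order\\
\hline\hline
0 & 1 & none & \\
1 & 32 & none & \\
2 & 462 & scalar & $\lambda^2\theta^2$\\
3 & 4224 & Weyl fermion & $\lambda^3\theta^4$\\
\hline
\end{tabular}
\end{center}
At $q=4$ the field is a self-dual five-form.

\medskip\noindent Comments:
\begin{enumerate}
\item At ghost number two the theorem shows that the construction of \cite{M11,MX} is complete up to $462$ classes. Modulo these, every chiral class corresponds to a unique harmonic function.
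\item The action of $\gev$ on the cohomology extends to $so(12)$.
\item Eq.~(\ref{main}) also holds, as an isomorphism of representations of $so(10)$, for the flat operator $Q^{(0)}+\Phi^m\partial_m$ of \cite{MSX}. There one may use either polynomials or Taylor series in $x$.
\item In flat space the non-chiral complex has no cohomology at high ghost number \cite{M14}. This does not conflict with (\ref{main}), since a chiral class can become exact when $\theta_-$ is allowed. An example is $Y_-=Q\theta_-$.
\end{enumerate}

\subsection{Sum of $k$ pure spinors}
Now consider the operator
\begin{equation}
Q^{(0)}_k=(\lambda_1+\ldots+\lambda_k)^\alpha{\partial\over\partial\theta^\alpha}
\end{equation}
on polynomials of $\theta$ and of $k$ pure spinors. The case $k=1$ is in \cite{B01}, and $k=2$ is in \cite{MX,MSX}. The next theorem gives all the other cases.

\begin{theorem}\label{th:k}
{\rm (a)} For $k=3$ there is no cohomology with three or more $\theta$'s, and
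\begin{align}
H[\lambda^q\theta^0]&=\bigoplus_{2a+b=q}(b+1)\times[0,0,a,0,b]\nonumber\\
H[\lambda^q\theta^1]&=\bigoplus_{2a+b=q-2}(b+1)\times[0,0,a,1,b]\label{three}\\
H[\lambda^q\theta^2]&=\bigoplus_{2a+b=q-2}(b+1)\times[0,0,a,0,b]\nonumber
\end{align}
where $a,b\geq0$. A cocycle is exact if and only if it vanishes when $\lambda_1+\lambda_2+\lambda_3=0$. As a module over the polynomials of the $\lambda$'s, the cohomology is generated by $1$, $\partial\Psi/\partial\theta^\alpha$ and $\Psi$, where
\begin{equation}
\Psi=(\lambda_1\Gamma^m\theta)(\lambda_2\Gamma_m\theta)+(\lambda_2\Gamma^m\theta)(\lambda_3\Gamma_m\theta)+(\lambda_3\Gamma^m\theta)(\lambda_1\Gamma_m\theta)
\end{equation}
{\rm (b)} For $k\geq4$ all the cohomology is at order $\theta^0$. It is the algebra of polynomials of the pure spinors modulo $\sum\lambda_i$, and its Poincar\'e series is
\begin{equation}\label{PS}
{(1+5\tau+5\tau^2+\tau^3)^k\over(1-\tau)^{11k-16}}
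\end{equation}
\end{theorem}

\section{Details of calculation: zero modes}\label{sec:zero}
\subsection{Notations and standard facts}
Let $C\subset S$ be the cone of pure spinors and $X$ its projectivization. The algebra $A$ of polynomials on $C$ is a Cohen--Macaulay domain of dimension $11$, with Poincar\'e series $(1+5\tau+5\tau^2+\tau^3)/(1-\tau)^{11}$. A pure spinor satisfies
\begin{equation}\label{Fierz}
(\Gamma^m\lambda)_\alpha(\Gamma_m\lambda)_\beta=0
\end{equation}
The null five-planes $\{v\in V:v_m\Gamma^m\lambda=0\}$ form a bundle $\cU$ on $X$, and $V/\cU=\cU^*$.

\paragraph{Bott's theorem \cite{Bott}.} Consider an irreducible homogeneous bundle of weight $\mu$ on a flag variety. If $\mu+\rho$ is orthogonal to a root, the bundle has no cohomology. Otherwise the only nonzero group is $H^p$, where $p$ is the number of positive roots having negative product with $\mu+\rho$. This group is irreducible with highest weight $w(\mu+\rho)-\rho$, where the Weyl group element $w$ makes $\mu+\rho$ dominant.

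For $so(10)$ the positive roots are $e_i\pm e_j$ with $i<j$, and $\rho=(4,3,2,1,0)$. The bundles ${\cal O}(1)$, $\Lambda^n\cU^*$ and $\Sym^j\cU$ on $X$ have the weights ${1\over2}(1,1,1,1,1)$, $e_1+\ldots+e_n$ and $-je_5$.

\subsection{Removing the singular locus}
Let $K_k=A^{\otimes k}\otimes\Lambda[\theta]$ be the complex of $Q^{(0)}_k$, with $\theta^n$ placed in degree $-n$. Let $Z_k\subset C^k$ be the scheme defined by $\sum\lambda_i=0$.

\begin{lemma}\label{lem:loc}
Let $B\subset Z_k$ be closed and of codimension at least $18$ in $C^k$. Suppose that $Z^\circ=Z_k\setminus B$ is a smooth scheme on which all $\lambda_i\neq0$. Let $\cE$ be the bundle on $Z^\circ$ of those linear functions of $\theta$ which vanish on $T_{\lambda_1}C+\ldots+T_{\lambda_k}C$. Then there is a spectral sequence with second page $H^p(Z^\circ,\Lambda^n\cE)$, whose limit in total degrees $p-n\leq0$ is $H(K_k)$. The edge map $H(K_k)\to H^0(Z^\circ,\Lambda\cE)$ is the restriction of cocycles to $Z^\circ$.
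\end{lemma}

\begin{proof}
Since $A^{\otimes k}$ is Cohen--Macaulay, its local cohomology with support in $B$ vanishes in degrees below $18$ \cite{BH}. The complex $K_k$ is free and starts in degree $-16$, so its local hypercohomology vanishes in degrees below $2$. By the long exact sequence, $H^i(K_k)=\mathbb{H}^i(C^k\setminus B,K_k)$ for $i\leq0$.

It remains to find the cohomology sheaves on $C^k\setminus B$. They vanish outside $Z^\circ$. Near a point of $Z^\circ$, a maximal set of the sixteen equations with independent differentials generates the ideal of $Z^\circ$. Hence a $\lambda$-dependent change of basis splits the $\theta$'s into $\theta'$ and $\theta''$, where $Q_k^{(0)}\theta'$ is a regular sequence defining $Z^\circ$ and $Q_k^{(0)}\theta''=0$. The cohomology is then ${\cal O}_{Z^\circ}\otimes\Lambda[\theta'']$, and on $Z^\circ$ the $\theta''$ form a basis of $\cE$. The lemma is now the hypercohomology spectral sequence.
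\end{proof}

\subsection{Case $k=2$}
The groups in this case are known \cite{MX,MSX}. We rederive them because Section \ref{sec:ss} needs their description as sections of bundles.

Take $B=\{0\}$, which has codimension $22$. Then $Z^\circ=C\setminus\{0\}$, with coordinate $\xi$. The bundle $\cE$ is the conormal bundle, spanned by the $\Phi^m$. We have $v_m\Phi^m=0$ exactly when $v\in\cU$, so $\cE$ is the pullback of $\cU^*$. A local section of $\Lambda^n\cU^*(\ell)$ is therefore a sum of terms
\begin{equation}\label{local}
f(\xi)\,\Phi^{m_1}\cdots\Phi^{m_n}
\end{equation}
with $f$ rational and homogeneous of degree $\ell$. Its total degree in $\lambda$ and $\theta$ is $\ell+2n$, and this degree is preserved by the spectral sequence.

For $\Lambda^n\cU^*(\ell)$ the coordinates of $\mu+\rho$ are the numbers $i+\ell/2$ with $i\in\{0,\ldots,5\}\setminus\{5-n\}$, in decreasing order. Only the roots $e_i+e_j$ can give nonpositive products. These products are $\ell$ plus a sum of two distinct elements of the set, and the sums take the following values:
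\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$&0&1&2&3&4&5\\
\hline
sums&1--7&1--8&1--7, 9&1, 3--9&2--9&3--9\\
\hline
\end{tabular}
\end{center}
Cohomology with $0<p<10$ can only come from the two gaps. The gap at $(n,\ell)=(3,-2)$ gives $H^1=\C$, and the gap at $(2,-8)$ gives an $H^9$.

The terms with $p\geq9$ have total degree $p-n\geq5$ and do not affect the degrees $\leq0$. No differential connects $p=0$ with $p=1$. The group $H^1$ contributes one scalar of order $\lambda^2\theta^2$; by \cite{MX} it is represented by
\begin{equation}
\Psc=(\lambda_L\Gamma^m\theta)(\lambda_R\Gamma_m\theta)
\end{equation}
We have proved:

\begin{lemma}\label{lem:two}
Restriction to $\sigma=0$ is a surjective homomorphism of algebras
\begin{equation}
H(Q^{(0)})\longrightarrow\bigoplus_{\ell,n}W^n_\ell\,,\qquad W^n_\ell=H^0(X,\Lambda^n\cU^*(\ell))
\end{equation}
with kernel $\C\Psc$. The space $W^n_\ell$ has order $\lambda^{\ell+n}\theta^n$. For $n=0,\ldots,5$ it equals
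\begin{gather*}
[0,0,0,0,\ell]\,,\quad[1,0,0,0,\ell]\,,\quad[0,1,0,0,\ell]\,,\\
[0,0,1,0,\ell]\,,\quad[0,0,0,1,\ell+1]\,,\quad[0,0,0,0,\ell+2]
\end{gather*}
and it is zero if the last label is negative.
\end{lemma}

We write $\Ptop$ for the scalar class of order $\lambda^3\theta^5$ which spans $W^5_{-2}$.

\subsection{Case $k=3$}
\paragraph{Geometry of $Z_3$.}
A point of $Z_3$ is a pair $\lambda_1,\lambda_2$ such that all their linear combinations are pure. Let $B$ be the locus where $\lambda_1$ and $\lambda_2$ are linearly dependent. It has dimension $12$, hence codimension $21$ in $C^3$.

Outside $B$ the pair spans a line in $X$. These lines are parametrized by the $15$-dimensional variety $F$ of null three-planes in $V$ \cite[Theorem 3.17]{Kuz}. The spinors annihilated by such a plane form rank two bundles $\cL\subset S$ and $\cL'\subset S^*$ on $F$. As a set, $Z^\circ$ is the bundle of frames of $\cL$, so it has dimension $19$.

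To find $\cE$ we use the model $S=\Lambda^{\rm even}\C^5$, $S^*=\Lambda^{\rm odd}\C^5$, with generators $z_1,\ldots,z_5$. Up to a rotation and rescalings, $\lambda_1=1$ and $\lambda_2=z_4z_5$. The annihilator of $T_\lambda C$ is spanned by the $\Gamma^m\lambda$. For $\lambda_1$ and $\lambda_2$ these annihilators are
\begin{equation}
\langle z_1,\ldots,z_5\rangle\qquad\mbox{and}\qquad\langle z_4,\,z_5,\,z_1z_4z_5,\,z_2z_4z_5,\,z_3z_4z_5\rangle
\end{equation}
Their intersection is $\langle z_4,z_5\rangle=\cL'$, and it also lies in the annihilator for $\lambda_3$. So the differential of $\sum\lambda_i$ has rank $14$, and the tangent space to $Z_3$ has dimension $33-14=19$. This shows that $Z^\circ$ is smooth and that $\cE$ is the pullback of $\cL'$.

\paragraph{Cohomology.}
The weights of $\cL^*$, $\det\cL^*$, $\cL'$ and $\det\cL'$ are respectively
\[
[0,0,0,0,1]\,,\quad[0,0,1,0,0]\,,\quad[0,0,-1,1,0]\,,\quad[0,0,-1,0,0]
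\]
By the Peter--Weyl theorem for $GL(2)$, the functions on the frame bundle decompose as
\begin{equation}
\bigoplus_{a\in\mathbb{Z},\;b\geq0}(\det\cL^*)^a\otimes\Sym^b\cL^*\otimes\C^{b+1}
\end{equation}
with ghost number $2a+b$. After tensoring with $\Lambda^n\cL'$ for $n=0,1,2$, we get $b+1$ copies of the irreducible bundle of weight
\begin{equation}
[0,0,a,0,b]\,,\qquad[0,0,a-1,1,b]\,,\qquad[0,0,a-1,0,b]
\end{equation}
The middle one is irreducible because $\cL$ and $\cL'$ belong to different $SL(2)$ factors of the Levi subgroup.

Each of these weights has the form $\mu=[0,0,c,\epsilon,b]$ with $\epsilon\in\{0,1\}$. If $c\geq0$, there is only $H^0$. If $c<0$, consider the roots $\alpha_3$, $\alpha_2+\alpha_3$, $\alpha_1+\alpha_2+\alpha_3$ and the three roots obtained from them by adding $\alpha_4$. Their products with $\mu+\rho$ are
\begin{equation}
c+1,\quad c+2,\quad c+3,\quad c+\epsilon+2,\quad c+\epsilon+3,\quad c+\epsilon+4
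\end{equation}
Either one of them is zero, or all six are negative. Hence $H^p(Z^\circ,\Lambda^n\cE)=0$ for $1\leq p\leq5$. Since $n\leq2$, Lemma \ref{lem:loc} shows that the restriction
\begin{equation}
H(K_3)\longrightarrow H^0(Z^\circ,\Lambda\cE)
\end{equation}
is an isomorphism. This gives (\ref{three}) and the criterion for exactness.

\paragraph{Generators.}
By (\ref{Fierz}),
\begin{equation}
Q^{(0)}_3\Big((\lambda_1\Gamma^m\theta)(\lambda_2\Gamma_m\theta)\Big)=
(\lambda_3\Gamma^m\lambda_1)(\lambda_2\Gamma_m\theta)-(\lambda_2\Gamma^m\lambda_3)(\lambda_1\Gamma_m\theta)
\end{equation}
The cyclic sum of the right hand side is zero, so $\Psi$ and $\partial\Psi/\partial\theta$ are closed.

On $Z^\circ$ we have $\Psi=3(\lambda_1\Gamma^m\theta)(\lambda_2\Gamma_m\theta)$. This is a nonzero invariant pairing of $\lambda_1\wedge\lambda_2$ with $\theta\wedge\theta$. As $\Lambda^2S$ is irreducible, it vanishes nowhere on $Z^\circ$. So $1$, $\partial\Psi/\partial\theta$ and $\Psi$ span the summands $a=b=0$ of (\ref{three}).

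Each summand of (\ref{three}) is irreducible under $Spin(10)\times GL(2)$. Multiply the highest vector of one of the three generators by the highest vector of the summand $(a,b)$ in the first line. The product is nonzero because $Z^\circ$ is irreducible, and it is the highest vector of the summand $(a,b)$ in the corresponding line. This proves Theorem \ref{th:k}(a).

\subsection{Case $k\geq4$}
The group $Spin(10)$ has three orbits in $S$, of dimensions $0$, $11$ and $16$ \cite{Igusa}. Consider the addition map $C^2\to S$. Its fibres over these orbits have dimensions at most $11$, $\;\dim Z_3-11=8$ and $22-16=6$. Writing the equation of $Z_4$ as $\lambda_1+\lambda_2=-\lambda_3-\lambda_4$, we get
\begin{equation}
\dim Z_4\leq\max(0+2\cdot11,\;11+2\cdot8,\;16+2\cdot6)=28
\end{equation}
The addition map $C^4\to S$ commutes with rescaling. By semicontinuity, none of its fibres has larger dimension than the fibre over zero. Hence $\dim Z_k\leq28+11(k-4)=11k-16$.

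Sixteen homogeneous equations which cut out codimension sixteen in a Cohen--Macaulay ring form a regular sequence \cite{BH}. Their Koszul complex has cohomology only at order $\theta^0$, and the Poincar\'e series gets multiplied by $(1-\tau)^{16}$. This proves Theorem \ref{th:k}(b).

\section{Completing the spectral sequence}\label{sec:ss}
We return to two pure spinors and prove Theorem \ref{th:chiral}.

\subsection{Calculation of $d_1$}
\begin{lemma}\label{lem:D}
The derivation $D$ acts as zero on $H(Q^{(0)})$. Hence $d_1=\Phi^m\nabla_m$.
\end{lemma}

\begin{proof}
Since $D\sigma=-\alpha\sigma+\sigma\beta$, the derivation $D$ can be restricted to $\sigma=0$. There $\xi$ is pure, and (\ref{D}) gives
\begin{equation}
D\xi={1\over2}\left(\xi\xi^\dagger\theta-\theta\xi^\dagger\xi\right)=0
\end{equation}
Because $\theta$ is odd, the matrices $\theta\theta^\dagger$ and $\theta^\dagger\theta$ change sign under $\dagger$. So $D\theta$ is an infinitesimal ${\bf g}_{\bar0}$-rotation of $\xi$. It is tangent to $C$, and therefore $D\Phi^m=(\xi\Gamma^mD\theta)=0$ on $\sigma=0$.

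Thus $D$ annihilates every expression (\ref{local}). By Lemma \ref{lem:two}, its image in cohomology lies in $\C\Psc$. The only classes which could map to $\Psc$ are those of order $\lambda\theta$, and they form a vector. There is no nonzero $G_0$-invariant map $V\to\C$.
\end{proof}

The class $\Phi^m\Psc$ is zero by Lemma \ref{lem:two}. The classes $\Phi^m\Phi^{m'}$ have no scalar component, since they are antisymmetric in the indices. So the first page is a direct sum of complexes:
\begin{equation}\label{E1}
E_1=\C[[x]]\,\Psc\;\oplus\;\C[[x]]\,\Ptop\;\oplus\;\bigoplus_{\ell\geq-1}\cR_\ell
\end{equation}
Here $d_1$ is zero on the first two summands, and
\begin{equation}
\cR_\ell:\qquad W^0_\ell[[x]]\xrightarrow{\;\Phi^m\nabla_m\;}W^1_\ell[[x]]\xrightarrow{\;\Phi^m\nabla_m\;}\cdots\xrightarrow{\;\Phi^m\nabla_m\;}W^5_\ell[[x]]
\end{equation}

\subsection{Weyl covariance}
The operator $\Phi^m\nabla_m$ makes sense for any metric. Multiply the metric by $e^{2\phi}$ and put $\phi_m=\nabla_m\phi$. In orthonormal frames, the new derivatives of a spinor $\epsilon$ and of a vector $v$ are
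\begin{align}
e^{\phi}\widehat\nabla_m\epsilon&=\nabla_m\epsilon+{1\over2}\left(\Gamma_m\Gamma_{m'}-\eta_{mm'}\right)\phi^{m'}\epsilon\\
e^{\phi}\widehat\nabla_mv_{m'}&=\nabla_mv_{m'}-v_m\phi_{m'}+\eta_{mm'}\,(v\cdot\nabla\phi)
\end{align}
We apply this to the sections $\xi^\alpha\epsilon_\alpha$ and $v_m\Phi^m$, using $\Phi^m\Phi_m=0$ and $\Phi^m\Gamma_m\xi=0$; the latter follows from (\ref{Fierz}). The derivation $e^\phi\widehat d_1-d_1$ multiplies the first section by $-{1\over2}\phi_m\Phi^m$ and the second by $\phi_m\Phi^m$. By (\ref{local}), on sections of $W^n_\ell$ we get
\begin{equation}\label{Weyl}
\widehat d_1=e^{-(\Delta+1)\phi}\circ d_1\circ e^{\Delta\phi}\,,\qquad\Delta=n-{\ell\over2}
\end{equation}

In Poincar\'e coordinates the metric of $AdS_5\times S^5$ is $z^{-2}(dy^2+dz^2+z^2d\Omega_5^2)$, which is conformal to the flat metric. So (\ref{Weyl}) identifies $\cR_\ell$ with the same complex in flat space, compatibly with multiplication. The conformal algebra $so(12)$ acts on $\cR_\ell$, the $n$-th term being a field of dimension $n-\ell/2$. This action extends that of the isometries $\gev$.

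\subsection{Calculation of $E_2$}\label{sec:E2}
We may now work in flat space. The differential $\Phi^m\partial_m$ preserves $j=n+\deg x$. On $X$ it is the de Rham differential along the planes $\cU$, since $\Phi^m$ is the restriction of $dx^m$ to $\cU$. The polynomial Poincar\'e lemma gives an exact sequence of bundles
\begin{equation}
0\to\Sym^j\cU\to\Sym^jV\to\cU^*\otimes\Sym^{j-1}V\to\cdots\to\Lambda^5\cU^*\otimes\Sym^{j-5}V\to0
\end{equation}
Twist it by ${\cal O}(\ell)$. For $\ell\geq-1$, the table in Section \ref{sec:zero} shows that the bundles $\Lambda^n\cU^*(\ell)$ have no higher cohomology. Hence the part of $H^n(\cR_\ell)$ of degree $j$ is $H^n(X,(\Sym^j\cU)(\ell))$.

For this bundle
\begin{equation}
\mu+\rho=(4,3,2,1,-j)+{\ell\over2}(1,1,1,1,1)
\end{equation}
The four roots $e_i+e_5$ give the products $\ell-j+1,\ldots,\ell-j+4$, and all other positive roots give positive products. By Bott's theorem there is only $H^0$ for $j\leq\ell$, only $H^4$ for $j\geq\ell+5$, and nothing in between. Thus $\cR_\ell$ has cohomology only at $n=0$ and $n=4$:
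\begin{align}
H^0(\cR_\ell)&=\bigoplus_{j=0}^{\ell}\,[0,0,0,j,\ell-j]\label{H0}\\
H^4(\cR_\ell)&=\prod_{i\geq0}\cH_i\,,\qquad\cH_i=[i,0,0,\ell+2,0]\label{H4}
\end{align}
where $\cH_i$ has degree $j=\ell+5+i$.

\paragraph{Order $\theta^0$.}
The components of $\xi$ and of $x_m\Gamma^m\xi$ are closed, by (\ref{Fierz}). Their products give nonzero elements of each irreducible summand of (\ref{H0}), and so they span it. The pairs $(\xi,\,x_m\Gamma^m\xi)$ sweep out a dense subset of the cone of pure spinors of $so(12)$ \cite{BC}. Therefore
\begin{equation}\label{P}
\bigoplus_\ell H^0(\cR_\ell)=\bigoplus_\ell\cP_\ell
\end{equation}
as algebras. In particular this algebra is generated by $\cP_1$.

\paragraph{Order $\theta^4$.}
The classes in (\ref{H4}) are potentials modulo gauge transformations. We now construct their field strengths.

\begin{lemma}\label{lem:field}
For $\ell\geq-1$ we have $H^4(\cR_\ell)\simeq\cM_{\ell+2}$ as representations of $so(12)$.
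\end{lemma}

\begin{proof}
Put $s=\ell+2$. The translations $P_m$ lower $i$ by one, and the special conformal transformations raise it by one. So the projection onto $\cH_0=[0,0,0,s,0]$ commutes with the stabilizer of the origin. The dilatation acts on $\cH_0$ with eigenvalue $(\ell+1)+(4-\ell/2)=4+s/2$. By Frobenius reciprocity, the formula
\begin{equation}\label{psi}
\sum_ia_i\;\longmapsto\;\psi(x)=\sum_i{1\over i!}\,(x^mP_m)^i\,a_i\qquad(a_i\in\cH_i)
\end{equation}
defines an $so(12)$-map to the fields of dimension $4+s/2$ with values in $\cH_0$.

{\em The map is injective.} It suffices to show that $\cH_i$ has no translation-invariant vector for $i\geq1$. Tensor the polynomial version of $\cR_\ell$ with $\Lambda[dx]$, add the de Rham differential, and let $dx$ have $j=1$. By the Poincar\'e lemma, the fourth total cohomology comes from constant sections of $W^4_\ell$, so it has $j=4$. Taking the cohomology of $d_1$ first, we have only the rows $n=0$ and $n=4$. They give an exact sequence
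\begin{equation}
H^4_{\rm total}\longrightarrow H^4(\cR_\ell)^{V}\longrightarrow H^5\big(V,H^0(\cR_\ell)\big)
\end{equation}
where $V$ is the abelian algebra of translations. By (\ref{H0}) the last term has $j\leq\ell+5$. For $i\geq1$ the space $\cH_i$ has $j\geq\ell+6\geq5$, so it contains no invariants.

{\em The image is $\cM_s$.} In degree $i$ the image is the top component $[i,0,0,s,0]$ of $\Sym^iV\otimes\cH_0$. We have $V\otimes\cH_0=[1,0,0,s,0]\oplus[0,0,0,s-1,1]$, and (\ref{massless}) says that $\partial\psi$ lies in the first summand. So the top component consists of solutions.

Conversely, take a homogeneous solution of degree $i$. It is harmonic, as we see by squaring the Dirac operator. Hence its tensor of coefficients in $V^{\otimes i}\otimes\cH_0$ lies in the top component with respect to every pair of factors. The quadratic Casimir is a sum of terms acting on at most two factors, so it has the same value on this tensor as on $[i,0,0,s,0]$. On every other component its value is smaller. So the solution lies in the top component.

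Finally, $4+s/2$ is the dimension at which (\ref{massless}) is Weyl covariant. The isomorphism therefore carries over to $AdS_5\times S^5$.
\end{proof}

\subsection{Calculation of $d_2$}
The page $E_2$ consists of terms with $n=0$ and $n=4$, together with $\C[[x]]\Psc$ at $n=2$ and $\C[[x]]\Ptop$ at $n=5$. Since $d_2$ raises $n$ by three, it can only map the first of these scalars to the second. The following formula was stated in \cite{MX}. We prove it, since we need the coefficient to be nonzero.

\begin{lemma}\label{lem:d2}
$d_2(f\Psc)=c\,(\nabla^m\nabla_mf)\,\Ptop$ with $c\neq0$.
\end{lemma}

\begin{proof}
Choose $u^m$ covariant under $Spin(10)$ and $u$ invariant under $G_0$, such that $Q^{(0)}u^m=-\Phi^m\Psc$ and $Q^{(0)}u=-D\Psc$. Then $d_2(f\Psc)$ is the class of $Q^{(1)}(u^m\nabla_mf+uf)$. This is a $\gev$-invariant operator of order at most two, and its second order symbol is $Spin(10)$-invariant. Since $V$ has no $G_0$-invariant vector, the operator is $c\nabla^m\nabla_m+c'$ for some constants $c$ and $c'$.

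{\em Proof that $c\neq0$.} For a numerical vector $p$, consider on $K_2$ the differential
\begin{equation}
Q^{(0)}+p_m\Phi^m=\lambda_L\left({\partial\over\partial\theta}+p_m\Gamma^m\theta\right)+\lambda_R\left({\partial\over\partial\theta}-p_m\Gamma^m\theta\right)
\end{equation}
The two terms on the right form a bicomplex, graded by the degrees in $\lambda_L$ and $\lambda_R$. The first term is the super-Maxwell BRST operator at momentum $p$. Its cohomology consists of on-shell states and vanishes for $p^2\neq0$ \cite{B01}. So the total cohomology vanishes for $p^2\neq0$.

In the spectral sequence of this differential, $d_2\Psc=c\,p^2\,\Ptop$. The class $\Psc$ is not in the image of $d_1$, as we saw in deriving (\ref{E1}). It is not in the image of $d_r$ for $r\geq2$, which raises $n$ by at least three. It is annihilated by $d_r$ for $r\geq3$, because there are no classes with $n>5$. If $c$ were zero, $\Psc$ would survive, which is a contradiction.

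{\em Proof that $c'=0$.} Consider the subcomplex of $\Cch$ formed by the functions independent of $h$. There $\nabla_m=0$, so $d_1=0$ by Lemma \ref{lem:D}. Hence its second page is $H(Q^{(0)})^{G_0}$, and $d_2\Psc=c'\Ptop$.

This subcomplex contains the cocycle $\kappa=\tr(\lambda_L\lambda_R^\dagger)$ of \cite{B08}, and multiplication by $\kappa$ commutes with $d_2$. By Lemma \ref{lem:two}, $\kappa\Psc=0$ in $H(Q^{(0)})$. On the other hand $\kappa\Ptop\neq0$, since $\kappa$ restricts to $-{1\over4}\tr(\xi\xi^\dagger)$, which is nonzero at the pure spinor $\xi={\bf 1}$. Thus $c'\kappa\Ptop=d_2(\kappa\Psc)=0$ gives $c'=0$.
\end{proof}

\subsection{The page $E_3$}
The flat Laplacian is surjective on polynomials. Solving order by order, we see that $\nabla^m\nabla_m$ is surjective on $\C[[x]]$. So $d_2$ removes the whole term $\C[[x]]\Ptop$, and its kernel is $\cM_0$. By (\ref{P}) and Lemma \ref{lem:field}, the page $E_3$ consists of:
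\begin{itemize}
\item $\cP_q$ at order $\lambda^q\theta^0$, for $q\geq0$;
\item $\cM_0$ at order $\lambda^2\theta^2$;
\item $H^4(\cR_{q-4})=\cM_{q-2}$ at order $\lambda^q\theta^4$, for $q\geq3$.
\end{itemize}
All these terms have even $n$, while every $d_r$ changes $n$ by an odd number. Hence $E_3=E_\infty$, and we get an exact sequence of representations of $\gev$:
\begin{equation}\label{ses}
0\longrightarrow\cM_{q-2}\longrightarrow H^q(\Cch)\longrightarrow\cP_q\longrightarrow0
\end{equation}

The map to $\cP_q$ sets $\theta=\sigma=0$, and so it respects products. It sends $Y_+$ and $Y_-$ to $h_1^{-1}\xi h_2$ and $h_2^{-1}\xi^\dagger h_1$. These span two inequivalent irreducible $16$-dimensional representations of $\gev$, so together they form a basis of $\cP_1$. By (\ref{P}), the $q$-th symmetric power of the span of $Y_\pm$ maps onto $\cP_q$. This symmetric power is finite-dimensional and hence completely reducible, so (\ref{ses}) splits. This proves Theorem \ref{th:chiral}.

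In flat space $D=0$ and $d_2=c\,\partial^m\partial_m$. The same argument gives (\ref{ses}), for polynomials or for Taylor series, and the sequence splits over $so(10)$.

\end{document}
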